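\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\P}{\mathsf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\Gen}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aff}{\operatorname{Aff}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Non-rigidity of the free Fermi gas in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract } A point process is {\it number rigid} if the number of its points in a bounded set is a function of the points outside. For stationary determinantal processes, the structure factor decides whether this number can be recovered {\it linearly}, but it does not rule out other estimators. We prove that the ground state of the free Fermi gas is not number rigid in dimension $3$, nor in any higher dimension. The result holds on $\R^d$ and on $\Z^d$, for every symmetric Fermi sea whose boundary has two non-zero principal curvatures at one point. It gives the long range order predicted for fully dephased Fermi seas in these dimensions. The main tool is an inequality for arbitrary real determinantal measures: submodular statistics are H\"older continuous in the entries of the kernel, with an exponent strictly larger than $1/2$.

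\section*{Introduction}

Determinantal point processes (DPPs) were introduced by Macchi \cite{Mac} to describe the positions of non-interacting fermions. At zero temperature the particles fill a set $\Omega$ of frequencies, the {\it Fermi sea}. Their positions form a stationary process $\P_\Omega$, whose kernel is the projection on functions with spectrum in $\Omega$. An interval gives the sine process, and a ball of $\R^3$ gives the free Fermi gas, also called the Fermi-sphere process \cite{TSZ}.

Following Ghosh and Peres \cite{GP}, a process $\P$ is {\it number rigid} on a bounded set $A$ if
\begin{align*}
\#\P\cap A\in\sigma(\P\cap A^c).
\end{align*}
The sine process has this property \cite{Gho}. The usual proof approximates $\#\P\cap A$ by linear statistics of $\P\cap A^c$. Lachi\`eze-Rey \cite{LR} determined the range of this method: a stationary DPP on $\R^d$ with structure factor $\mathsf s$ is {\it linearly} number rigid if and only if $\mathsf s^{-1}$ is not integrable at $0$. This never happens for $d\ge3$, which is proposed in \cite{LR} as the reason why rigidity does not seem to occur in these dimensions.

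A second order criterion cannot exclude non-linear estimators, and these do exist. A small Gaussian perturbation of $\Z^3$ is number rigid \cite{PS}, although not linearly. For $\P_\Omega$ the question is delicate, because its versions on a torus have a deterministic number of points and are rigid at every finite size.\\

{\bf Rigidity in dimension $d\ge3$.} We show that no estimator at all recovers the number of points of the three-dimensional Fermi gas. The only substantial hypothesis is local: $\partial\Omega$ must be curved in two directions somewhere (Theorem \ref{thm:main}). No parameter is assumed small. This covers all smooth bounded symmetric domains of $\R^d$, $d\ge3$, and nearest neighbour fermions on $\Z^d$ at every filling. The plane, where non-rigidity is also expected, is not covered.\\

{\bf Dephased fermions.} The same question has appeared in physics under the name of {\it strong-to-weak symmetry breaking}. One asks whether a snapshot of the gas reveals that a particle has been moved over a long distance. The answer is predicted to be negative for a metal in dimension $d\ge2$ \cite{Su,Sar}, in agreement with a cold atom experiment in the plane \cite{Wan}. Corollary \ref{cor:lro} proves it for the infinite free gas when $d\ge3$.\\

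{\bf Continuity in the kernel.} Here is the idea of the proof. Delete the points of $\P_\Omega$ independently with a small probability $t$. We must show that the holes remain hard to locate as $t\to0$. This is easier if the boundary of $\Omega$ is blurred over a width $T\gg t$, because the blurring creates many other holes. Thanks to the curvature, the blurring changes the kernel by only $O(T^2)$ in the supremum norm.

We therefore ask how much an entropy can change when the entries of the kernel change by $\Delta$. A Cauchy-Schwarz argument gives $\Delta^{1/2}$ per unit volume, up to a logarithm. This is $T$, whereas we need an error much smaller than $t$. Dimension $3$ is thus exactly critical. Most of the work goes into improving the exponent $1/2$ (Theorem \ref{thm:holder}). We reveal the points gradually, so that the gradient with respect to the kernel is a martingale. At a site strongly correlated with a few others, the conditional intensity fluctuates, and we gain from the concavity of the square root. At a site weakly correlated with many others, a Gaussian cancellation takes place.\\

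Section \ref{sec:dpp} introduces Palm measures and conditional kernels. Section \ref{sec:main} states the two theorems and compares them with earlier work. Section \ref{sec:appli} contains the applications, and Section \ref{sec:proofs} the proofs.

\section{Determinantal processes}\label{sec:dpp}

\subsection{Stationary processes and Palm measures}

Let $\Omega$ be a bounded subset of $\R^d$, or a subset of $\R^d/\Z^d$, with positive measure, and write $\hat f(x)=\int e^{2\pi i\langle u,x\rangle}f(u)du$. We denote by $\P_\Omega$ the DPP on $\R^d$, or on $\Z^d$, with kernel $\widehat{\one_\Omega}(x-y)$, and also its law. The {\it reduced Palm measure} $\P_\Omega^x$ is the law of the other points given a point at $x$. It is determinantal, and its kernel is the Schur complement at $x$ of the original one \cite{ST}.

The {\it affinity} of two probability measures is $\Aff(\mu,\mu')=\int\sqrt{d\mu\,d\mu'}$. It vanishes exactly when they are mutually singular. It is upper semicontinuous for weak convergence, being the infimum of $\frac12(\int e^gd\mu+\int e^{-g}d\mu')$ over bounded continuous $g$.

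\subsection{Finite processes and conditional kernels}\label{sec:cond}

Let $E$ be a finite set, $K$ a real symmetric matrix with spectrum in $[0,1)$, and $L=K(1-K)^{-1}$. The DPP $X$ with kernel $K$ satisfies $\mathbf P(X=A)=\det L_A/\det(1+L)$. Its {\it Papangelou kernel} is
\begin{align*}
J_A=L-L_{\cdot A}L_A^{-1}L_{A\cdot}.
\end{align*}
This matrix is non-negative and vanishes on $A$. For $x\notin A$ we have $J_A(x,x)=\mathbf P(X=A\cup x)/\mathbf P(X=A)$.

Give the points independent uniform labels $U_x\in[0,1]$. For thresholds $\eps:E\to[0,1]$, reveal $A=\{x\in X:U_x>\eps(x)\}$, and call $(A,\eps)$ the {\it state}. Functions on $E$ are identified with diagonal matrices. Given the state, the probability that $X\setminus A=B$ is proportional to $\det(\eps J_A)_B$. Put $\J=J_A(1+\eps J_A)^{-1}$. For $\Phi=\prod_{x\in X\setminus A}(1+\varphi(x))$ with $\varphi$ generic, an expansion in minors gives
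\begin{align}\label{eq:gen}
\E[\Phi\,|\,A,\eps]=\det(1+\eps\varphi\J),\qquad \E[\Phi J_X\,|\,A,\eps]=\det(1+\eps\varphi\J)\,\J(1+\eps\varphi\J)^{-1}.
\end{align}
We use the following facts throughout.
\begin{itemize}
\item Given the state, $X\setminus A$ is a DPP with kernel $\sqrt\eps\J\sqrt\eps$. Also $\J\eps\J\le\J$ and $\J\le K/\min\eps$.
\item $\J=\E[J_X\,|\,A,\eps]$ is a martingale when the thresholds are lowered, even adaptively. It starts from $K$.
\item The site $z$ is revealed at rate $\J(z,z)|d\eps(z)|$. We write $\delta_z$ for the jump of a quantity at that moment. Thus $\delta_z\J(x,y)=-\J(x,z)\J(z,y)/\J(z,z)$.
\end{itemize}

\section{Non-rigidity of stationary determinantal processes}\label{sec:main}

\subsection{Local sufficient condition}

\begin{definition}
Say that $\Omega$ is a {\it curved Fermi sea} if it is bounded, $\Omega=-\Omega$, $\partial\Omega$ is negligible, and near some $u_0\in\partial\Omega$ the set $\Omega$ is one side of a $\mathcal C^\infty$ hypersurface having at least two non-zero principal curvatures at $u_0$.
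\end{definition}

This requires $d\ge3$. The symmetry means that the kernel is real.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a curved Fermi sea in $\R^d$ or $\R^d/\Z^d$. Then $\Aff(\P_\Omega,\P_\Omega^0)>0$. In particular, $\P_\Omega$ is not number rigid on any bounded set of positive measure in $\R^d$, respectively on any finite non-empty subset of $\Z^d$.
\end{theorem}

The proof is in Section \ref{sec:prf-main}.

\subsection{Continuity in the kernel}

For a function $F$ on the subsets of a finite set $E$, let $\nabla_xF(X)=F(X\cup x)-F(X\setminus x)$. Recall that $F$ is {\it submodular} if $\nabla_x\nabla_yF\le0$. An example is $\log\det L_X$ for $L$ positive definite.

\begin{theorem}\label{thm:holder}
There are absolute constants $c_0\in(0,1/2)$ and $C$ with the following property. Let $K,K'$ be real symmetric matrices on $E$ with spectrum in $[0,1]$ and diagonal entries at most $\varrho\le1$. Assume $|K(x,y)-K'(x,y)|\le\varrho\Delta$ for all $x,y$. Then for every submodular $F$ with $|\nabla_xF|\le1$,
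\begin{align*}
|\E_KF-\E_{K'}F|\le C\varrho|E|\,\Delta^{1/2+c_0}.
\end{align*}
\end{theorem}

No geometry, stationarity or decay is assumed. The proof takes Sections \ref{sec:grad} to \ref{sec:prf-holder}.

\subsection{Comparison with the literature}

\begin{itemize}
\item The negative results of \cite{LR}, and that of \cite{BDQ} for the tensor square of the sine kernel, concern linear estimators. Theorem \ref{thm:main} removes this restriction for curved Fermi seas. It does not apply to cubes.
\item Ghosh and Krishnapur \cite{GK} proved that a rigid DPP must have a projection kernel. This is precisely the case considered here. The Bergman process of the disc is a non-rigid projection process \cite{HS}, and the proof there uses its description by the zeros of a Gaussian analytic function. No such description is available for $\P_\Omega$.
\item Non-rigidity is known for Coulomb gases in dimension $d\ge3$ \cite{Tho} and for some Riesz gases \cite{DV}. These proofs rely on an explicit pair energy.
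\item The martingale property of conditional kernels comes from \cite{Lyo,BQS}, and conditioning on a thinned sample is studied in \cite{CG}. Gradual revealing is a localization scheme in the sense of \cite{CE}. Wan and Jian \cite{WJ} use random erasures and the bound $K^2\le K$ in the opposite direction, to exclude long range order when the dephasing is incomplete.
\end{itemize}

\section{Applications}\label{sec:appli}

\subsection{Fermi gases in the continuum and on the lattice}

\begin{corollary}
Let $d\ge3$. The process $\P_\Omega$ is not number rigid in the following cases:
\begin{itemize}
\item $\Omega\subset\R^d$ is a ball, or any smooth bounded symmetric domain;
\item $\Omega=\{u\in\R^d/\Z^d:\sum_i\cos2\pi u_i\ge\mu\}$ with $|\mu|<d$.
\end{itemize}
\end{corollary}

\begin{proof}
Translating $\Omega$ does not change $\P_\Omega$, so a ball may be centred. In the first case, take for $u_0$ a point of $\partial\Omega$ farthest from $0$. In the second, put $c_i=\cos2\pi u_i$. The second fundamental form is proportional to $\operatorname{diag}(c_i)$ on the tangent space. If $\mu\neq0$, take all $c_i=\mu/d$. If $\mu=0$, take $(c_i)=(\frac14,\frac14,-\frac12,0,\dots,0)$. On the tangent vectors supported by the first three coordinates, the determinant is then proportional to $\sum_{i\le3}(1-c_i^2)/c_i=6$.
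\end{proof}

\subsection{Long range order}

On the lattice, $|\Omega|\Aff(\P^0_\Omega,\P_\Omega^x)$ is the R\'enyi-1 correlator of the fully dephased Fermi sea \cite{Sar}, computed in the infinite system. It can be read as the one-body density matrix of the bosonic state obtained by erasing the signs of the wave function. The rigorous lower bound given in \cite{Sar} is $|\widehat{\one_\Omega}(x)|$, which tends to $0$.

\begin{corollary}\label{cor:lro}
For a curved Fermi sea,
\begin{align*}
\liminf_{|x|\to\infty}\Aff(\P_\Omega^0,\P_\Omega^x)\ge\Aff(\P_\Omega,\P_\Omega^0)^2>0.
\end{align*}
\end{corollary}

\begin{proof}
Let $\psi_x$ be the density of the absolutely continuous part of $\P_\Omega^x$ with respect to $\P_\Omega$. It is a translate of $\psi_0$, and $\Aff(\P_\Omega^0,\P_\Omega^x)\ge\E\sqrt{\psi_0\psi_x}$. Stationary DPPs are mixing \cite{Sos}, so this tends to $(\E\sqrt{\psi_0})^2$.
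\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Two identities for the gradient}\label{sec:grad}

\begin{lemma}\label{lm:grad}
In the setting of Section \ref{sec:cond}, for $D$ real symmetric,
\begin{align}\label{eq:deriv}
\frac d{ds}\E_{K+sD}F\Big|_{s=0}=\sum_xD(x,x)\E\nabla_xF-\sum_{x\neq y}D(x,y)\E[J_X(x,y)\nabla_x\nabla_yF].
\end{align}
Fix $y$ and a function $H$ of $X$. Put $Z=\E[H\,|\,A,\eps]$ and $G(x)=\E[J_X(x,y)\nabla_xH\,|\,A,\eps]$. If $\J(z,z)>0$, then
\begin{align}\label{eq:back}
G(z)+\sum_x\eps(x)\J(z,x)\,\delta_zG(x)=\J(z,y)\,\delta_zZ.
\end{align}
\end{lemma}

\begin{proof}
By linearity we may take $F$ and $H$ of the form $\prod_{x\in X}(1+\varphi(x))$. Then \eqref{eq:deriv} follows by differentiating $\det(1+\varphi K)$ and using \eqref{eq:gen}.

For \eqref{eq:back}, let $R=\J(1+\eps\varphi\J)^{-1}$. Then $G(x)=Z\varphi(x)R(x,y)$ and $\J\eps\varphi R=\J-R$, so
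\begin{align*}
\sum_x\eps(x)\J(z,x)G(x)=Z\J(z,y)-ZR(z,y).
\end{align*}
Revealing $z$ replaces $R$ by its Schur complement at $z$, and multiplies $Z$ by $(1+\varphi(z))R(z,z)/\J(z,z)$. The same computation gives
\begin{align*}
\sum_x\eps(x)\J(z,x)(G+\delta_zG)(x)=(Z+\delta_zZ)\J(z,y)-Z(1+\varphi(z))R(z,y).
\end{align*}
Subtract the two equations.
\end{proof}

Until the end of Section \ref{sec:prf-holder}, $K(x,x)\le\varrho$. We write $\int dx$ for $\varrho\sum_x$ and divide the entries of $K,J,\J$ by $\varrho$, so that matrix products become integrals. We put $\lambda(x)=\J(x,x)\le1/\min\eps$. Sites with $\lambda(x)=0$ play no further role and are discarded.

\subsection{Weakly correlated sites}\label{sec:weak}

Start from any state, regarded as time $s=0$, and set
\begin{align*}
\rho_s(x,y)=\frac{\J_s(x,y)}{\sqrt{\lambda_0(x)\lambda_0(y)}},\qquad\nu_s(dx)=\eps_s(x)\lambda_0(x)dx.
\end{align*}
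The kernel $\rho_s$ is a non-negative contraction of $L^2(\nu_s)$, and $\int\rho_s(x,y)^2\nu_s(dy)\le\rho_s(x,x)$. Say that $x$ is {\it $\theta$-weak} if $\int\rho_0(x,y)^4\nu_0(dy)\le\theta$.

Let $S_0$ be a set of $\theta$-weak sites and $\vartheta=\sqrt\theta$. The {\it weak phase} of length $\tau$ lowers $\log\eps$ at unit speed on a decreasing set $S_s$, for $0\le s\le\tau$. A site is removed from $S_s$ as soon as
\begin{align*}
|\rho_s(x,x)-1|\ge\vartheta^{1/8}\qquad\text{or}\qquad\iota_s(x):=\int_{S_s}\rho_s(x,y)^4\nu_s(dy)\ge\vartheta.
\end{align*}
Points $z\in S_s$ are revealed with intensity $\rho_s(z,z)\nu_s(dz)$. The diagonal only jumps downwards and its drift is at most $\rho_s(x,x)$. Hence $\rho_s(x,x)\le e^s$ on $E$.

Let $v_0:E\to\{-1,0,1\}$ be supported in $S_0$. Define compensated jump martingales $v_s(x)$, $x\in E$, by
\begin{align}\label{eq:v}
\delta_zv(x)=-\rho(x,z)e^{s/2}a(z)/\rho(z,z).
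\end{align}
Here $a_s(z)=e^{-s/2}v_s(z)$ until the modulus of this quantity reaches a level $M$. From then on $z$ is {\it capped} and $a_s(z)=0$. Put
\begin{align*}
\xi(x)=\frac{\eps_\tau(x)}{\eps_0(x)}|v_\tau(x)|+\int_0^\tau e^{-s}|v_s(x)-e^{s/2}a_s(x)|\one_{S_s}(x)ds,\qquad\phi(r)=e^r-1-r.
\end{align*}

\begin{proposition}\label{prop:weak}
There are absolute constants $c_1>0$, $C_1\ge1$ such that, for every $\tau$, one can choose $M$, $\theta$ and $C_\tau\ge C_1$ with the following property. With $\zeta=e^{-c_1\tau}$,
\begin{align*}
\E e^{\xi/\zeta}\le C_1\ \text{on }S_0,\qquad\E e^{\xi/\zeta}\le C_\tau\ \text{on }E,\qquad\int\E\phi(\xi/\zeta)d\nu_0\le C_\tau\,\nu_0(v_0\neq0).
\end{align*}
\end{proposition}

\begin{proof}
In Steps 1 to 4, integrals are over $S=S_s$ with respect to $\nu_s$. The notation $o(1)$ refers to $\theta\to0$, with $\tau$, $M$ and the index $i$ fixed, uniformly in everything else. Constants in $\lesssim$ may depend on $\tau,M,i$, whereas $C$ is absolute.

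Let $\pi$ be the operator with kernel $c(x,y)=\rho(x,y)^2$. It is non-negative by the Schur product theorem. On $S$,
\begin{align}\label{eq:small}
\pi1\le1+o(1),\qquad\int c(x,y)c(y,z)dy\le\vartheta,\qquad\int c(x,y)|\rho(y,z)|dy\lesssim\sqrt\vartheta.
\end{align}
The variance rate of $v(x)$ is $(1+o(1))e^s\pi a^2(x)$. Our aim is to show that $\pi a^2$ grows exponentially more slowly than $e^s$. We write $\Gen$ for the generator without removal or capping. It includes the deterministic decay of $\nu_s$ and of the factor $e^{-s/2}$.

\medskip{\bf Step 1: averaging.} Call a bounded family $r_z(x)$ {\it negligible} if
\begin{align*}
\sup_x\int r_z(x)^2dz=o(1)\qquad\text{and}\qquad\sup_{x,z}\pi|r_z|(x)=o(1).
\end{align*}
Let $h$ be a bounded process such that $\delta_zh(x)=-2\rho(x,z)N(x,z)+r_z(x)$, where $r$ is negligible and $N(x,z)=\langle n_x,n'_z\rangle$ for bounded vectors $n_x,n'_z$. We claim that for $i\ge1$ the family $\delta_z(\pi^ih)$ is negligible, and
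\begin{align}\label{eq:avg}
\Gen\pi^ih&=i(\pi^{i+1}-\pi^i)h+\pi^i\Gen h+4\pi^{i-1}\mathcal C_N+o(1),\\
\notag\mathcal C_N(x)&=\iint\rho(x,y)\rho(x,z)c(y,z)N(y,z)dydz.
\end{align}
We omit the factors $\rho(z,z)=1+o(1)$. The jump $D_z=\delta_z\pi$ has kernel
\begin{align*}
-2\rho(x,y)\rho(x,z)\rho(z,y)+c(x,z)c(z,y).
\end{align*}
Its first term is compensated, so $\Gen\pi=\pi^2-\pi+o(1)$. For bounded $h$ we have
\begin{align*}
D_zh(x)=-2\rho(x,z)(\rho h\rho)(z,x)+c(x,z)\pi h(z)=O(|\rho(x,z)|).
\end{align*}
The function $(\rho h\rho)(\cdot,x)$ is bounded in $L^2\cap L^\infty$, so $D_zh$ is negligible. If $r$ is negligible, then Cauchy-Schwarz, with the two factors $\rho(x,z)\rho(z,y)$ and $\rho(x,y)r_z(y)$, gives
\begin{align*}
\int|D_zr_z(x)|dz\lesssim\sup_y\Big(\int r_z(y)^2dz\Big)^{1/2}+\sup_z\pi|r_z|(z)=o(1).
\end{align*}
So $D_zr_z$ is negligible, and so is $\pi r_z$.

Now let $q_z(y)=-2\rho(y,z)N(y,z)$. The entrywise product $\rho N$ is a bounded operator, and $\|c(x,\cdot)\|_2\le\sqrt\vartheta$. Hence $\pi q_z$ is negligible. By \eqref{eq:small}, $|D_zq_z(x)|\lesssim\sqrt\vartheta|\rho(x,z)|$ and $\int D_zq_zdz=4\mathcal C_N+o(1)$. The case $i=1$ now follows from
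\begin{align*}
\delta_z(\pi h)=D_zh+\pi\delta_zh+D_z\delta_zh,\qquad\Gen(\pi h)=(\Gen\pi)h+\pi\Gen h+\int D_z\delta_zh\,dz.
\end{align*}
Iterating with $N=0$ proves the claim.

Fix $x\in S_0$ and stop when $x$ is removed. The martingale parts of the $\pi^ih(x)$ are uniformly $o(1)$ in probability. The bounds on trajectories below therefore hold with probability $1-o(1)$. We will average over $i$ against laws of pure birth chains with linear rates. These laws have geometric tails, while $\pi^ih\lesssim(1+o(1))^i$. So the averages can be truncated at a large fixed index, with an arbitrarily small error.

\medskip{\bf Step 2: few sites are removed or capped.} Let $\chi\ge0$ be smooth, with $\chi(0)=0$ and $\chi=1$ outside $(-1,1)$. Take
\begin{align*}
h(y)=\chi\big(\vartheta^{-1/8}(\rho(y,y)-1)\big)+\iota(y)/\vartheta.
\end{align*}
The first term has negligible jumps and drift $O(\vartheta^{3/4})$. For the second,
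\begin{align*}
\delta_z\iota(y)=-4\rho(y,z)m(z)+O\big(c(y,z)\pi^2(y,z)+c(y,z)^2\vartheta\big),\qquad m(z)=\int\rho(y,u)^3\rho(u,z)du.
\end{align*}
Hence $\Gen\iota\le C\iota$, and $|m|\le\vartheta$ by H\"older's inequality. Split $m=m_1+m_2$ according to whether $c(y,u)\le\vartheta^{3/4}$ or not. Then $\|m_1\|_2^2\le\vartheta^{7/4}$. Separating the $z$ with $c(y,z)\le\sqrt\vartheta$ gives $\int c(y,z)m_1^2dz\lesssim\vartheta^{9/4}$. By Cauchy-Schwarz and \eqref{eq:small},
\begin{align*}
\int c(y,z)m_2(z)^2dz\le\vartheta^2\int c(y,u)\one_{\{c(y,u)>\vartheta^{3/4}\}}du\le\vartheta^{9/4}.
\end{align*}
So $\delta_zh$ is negligible, $\Gen h\le Ch+o(1)$, and $h=o(1)$ initially.

Removing a set $\mathcal N$ decreases $\pi^ih$ by at least $\pi^i\one_{\mathcal N}$. Average \eqref{eq:avg} against the birth chain with rates $i$, run backwards in time, and use Gronwall's lemma. This gives $\pi^ih(x)=o(1)$ on $[0,\tau]$ for each $i\ge0$. Therefore $x$ is removed with probability $o(1)$, and the sum of $\pi^i\one_{\mathcal N}(x)$ over all removals is $o(1)$.

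Next take $h=a^4$, for which $N(y,z)=2a(y)^3a(z)$. We have $\Gen h\le C(h+\pi h)$ and $|\mathcal C_N|\le C(\pi h+\pi^2h)$. The same argument, with rates $i+C$, gives $\pi^ia^4(x)\le Ce^{C\tau}$. Capping a set $\mathcal N$ decreases $\pi^ia^4$ by at least $M^4\pi^i\one_{\mathcal N}$. So the sum of $\pi^i\one_{\mathcal N}(x)$ over all cappings is at most $Cie^{C\tau}M^{-4}$.

\medskip{\bf Step 3: the variance and its correction.} For $h=a^2$ we have $\Gen h\le\pi h-h$ and $\mathcal C_N=\A$, where
\begin{align*}
f_y=\rho(y,\cdot)a,\qquad\A(y)=\langle f_y,\pi f_y\rangle\le\pi^2a^2(y).
\end{align*}
Put also $\A'(y)=\|\pi f_y\|_2^2$. The term $\A$ need not be small, so we follow its evolution.

Write $\rho(u,u')=\langle e_u,e_{u'}\rangle$ and $T[f]=\int f(u)e_u\otimes e_u\,du$. Then $\A(y)=\|T[f_y]\|^2$ in the Hilbert-Schmidt norm. With $U$ the set of uncapped sites,
\begin{align*}
\delta_zf_y=-\rho(y,z)f_z-a(z)\one_U\rho(y,\cdot)\rho(z,\cdot)+f_y(z)\one_Uc(z,\cdot).
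\end{align*}
The images by $T$ of the last two terms are $o(1)$, both uniformly and in $L^2(dz)$. This follows from \eqref{eq:small}, except for the $L^2$ bound on the middle term. For that one, apply Schur's test to the kernel $c(u,u')\int\rho(u,z)\rho(z,u')dz$, whose absolute row integrals are $O(\sqrt\vartheta)$.

When $z$ is revealed, the vectors $e_u$ are projected on $e_z^\perp$. With $T'=T[f_y+\delta_zf_y]$, the new value of $\A(y)$ is thus
\begin{align*}
\|T'\|^2-2\|T'e_z\|^2+\langle e_z,T'e_z\rangle^2.
\end{align*}
Note that $\|T[f_y]e_z\|^2\lesssim\vartheta$, that $\int\|T[f_y]e_z\|^2dz\le\A(y)$, and that $\langle e_z,T[f_y]e_z\rangle=\pi f_y(z)$. Subtract $\A(y)$ and the compensated linear terms, and integrate in $z$. Up to $o(1)$, the first term contributes at most $2\A'+\pi\A$, the second contributes $0$, and the third contributes $\A'$. The deterministic decay is $-3\A$. Hence
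\begin{align*}
\Gen\A\le\pi\A-3(\A-\A')+o(1).
\end{align*}
The same expansion shows that Step 1 applies to $\A$, with $N(y,z)=\langle f_y,\pi f_z\rangle$. Since $N(y,\cdot)=\rho(a\pi f_y)$ is bounded in $L^2$, Schur's test gives $\mathcal C_N=o(1)$.

Put $\sigma_i=\pi^ia^2(x)$, $\alpha_i=\pi^{i-1}\A(x)$ and $\beta_i=\pi^{i-1}(\A-\A')(x)$. We have obtained
\begin{align}
\label{eq:sig}\Gen\sigma_i&\le(i+1)(\sigma_{i+1}-\sigma_i)+4\alpha_i+o(1),&&i\ge1,\\
\label{eq:alp}\Gen\alpha_i&\le i(\alpha_{i+1}-\alpha_i)+\alpha_i-3\beta_i+o(1),&&i\ge2.
\end{align}
Moreover $\alpha_i\le\sigma_{i+1}$, and $\sigma_i\le1$ initially. Removing or capping $\mathcal N$ decreases $\sigma_i$. It increases $\alpha_i$ by at most $CM^2(\pi^i+\pi^{i+1})\one_{\mathcal N}(x)$.

\medskip{\bf Step 4: a Hardy inequality.} Without the term $\beta_i$, these inequalities would only give growth $e^s$. For small $p$, let
\begin{align*}
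w_i=\binom{i-1}5p^6(1-p)^{i-6},\qquad i\ge6.
\end{align*}
This is the law at time $\log(1/p)$ of the birth chain with rates $i$ started from $6$. Denote averages against it by a bar, and put $\sigma^*=\bar\sigma+p^6\max_{i\le9}\sigma_i$. We claim that
\begin{align}\label{eq:hardy}
\bar\alpha^2\le C_2\,\sigma^*(\bar\beta+C_2p\bar\alpha)+o(1)
\end{align}
for an absolute $C_2\ge1$.

Let $w=\sum_iw_i\pi^{i-1}(x,\cdot)$. Then $\bar\alpha=\int w\A$, $\int wa^2\le C\sigma^*$ and $\pi w\le(1+2p)w$. Let $f'_z(y)=f_z(y)\one_{\{pw(z)\le w(y)\}}$. We have
\begin{align*}
\int w(z)\langle f'_z,\pi f'_z\rangle dz=\iint a(y)a(y')c(y,y')\big(\rho\,w\one_{\{pw\le w(y)\wedge w(y')\}}\,\rho\big)(y,y')\,dydy'.
\end{align*}
On $\{y':w(y')\ge w(y)\}$ the last factor has $L^2$ norm at most $Cw(y)/p$. So the whole expression is $o(1)$. Define
\begin{align*}
k(y)=\int c(y,z)w(z)\one_{\{pw(z)>w(y)\}}dz,\qquad g(y)=\Big(\int w(z)(\pi f_z)(y)^2dz\Big)^{1/2}.
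\end{align*}
By Cauchy-Schwarz,
\begin{align}\label{eq:cs}
\bar\alpha\le\int|a|\sqrt k\,g+o(1)\le\Big(\int wa^2\Big)^{1/2}\Big(\int\frac kwg^2\Big)^{1/2}+o(1).
\end{align}
We also have $\int g^2\le2\bar\alpha$. Since $\pi^2(1-\pi)\le\pi(1-\pi)$,
\begin{align*}
\langle g,(1-\pi)g\rangle\le\int w(z)\langle\pi f_z,(1-\pi)\pi f_z\rangle dz\le\bar\beta.
\end{align*}
On the support of $w$, which carries $g$, the ground state representation reads
\begin{align*}
\langle g,(1-\pi)g\rangle=\int\Big(1-\frac{\pi w}w\Big)g^2+\frac12\iint c(y,z)w(y)w(z)\Big(\frac{g(y)}{w(y)}-\frac{g(z)}{w(z)}\Big)^2.
\end{align*}
Keep only the pairs with $pw(z)>w(y)$ and their mirror images, and use $(r-r')^2\ge r^2/2-r'^2$. This gives $\int(k/w)g^2\le2\bar\beta+Cp\bar\alpha$. With \eqref{eq:cs}, it proves \eqref{eq:hardy}.

Let $\Lambda=48C_2$. For $p$ below an absolute constant, \eqref{eq:hardy} implies $3\Lambda\bar\beta\ge6\bar\alpha-\sigma^*/4-o(1)$. Fix $s_1\le\tau$ and take $p=p_0e^{s-s_1}$ for $s\le s_1$. The time derivative of the weights cancels the terms $i(\sigma_{i+1}-\sigma_i)$ and $i(\alpha_{i+1}-\alpha_i)$ in \eqref{eq:sig} and \eqref{eq:alp}. So $V=\bar\sigma+\Lambda\bar\alpha$ has drift at most
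\begin{align*}
2p\bar\sigma+(\Lambda-2)\bar\alpha+\sigma^*/4+o(1)\le(1-2c_1)V+p^6\max_{i\le9}\sigma_i+o(1),\qquad c_1:=1/\Lambda.
\end{align*}
By Step 2, removals and cappings add at most $1$ to $V$ if $M$ is large. Let $\Sigma(s)$ be the largest of $1$ and the values of $\sigma_1,\dots,\sigma_9$ up to time $s$. Then
\begin{align*}
V(s_1)\le Ce^{(1-2c_1)s_1}+Cp_0^6\Sigma(s_1).
\end{align*}
On the other hand, $\Gen\sigma_i\le(i+5)\sigma_{i+1}-(i+1)\sigma_i+o(1)$. So the running maximum of $\sigma_i\vee1$ is at most $\frac{i+5}{i+1}$ times that of $\sigma_{i+1}\vee1$, up to $o(1)$. Iterate up to $i=\lceil1/p_0\rceil$, where the weight at $p=p_0$ is at least $p_0/C$. We get
\begin{align*}
\Sigma(s)\le Cp_0^{-5}\big(e^{(1-2c_1)s}+p_0^6\Sigma(s)\big).
\end{align*}
Choose $p_0$ to be a small absolute constant. Then, with probability $1-o(1)$,
\begin{align}\label{eq:var}
x\in S_s\quad\text{and}\quad\pi a^2(x)\le Ce^{(1-2c_1)s}\qquad\text{for all }s\le\tau.
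\end{align}

{\bf Step 5: exponential moments.} Let $v^*=\sup_s|v_s|$, so that $\xi\le2v^*$. On all of $E$, the jumps and the variance rate of $v$ are bounded in terms of $\tau$ and $M$. So are the exponential moments of $v^*$, which gives the second bound.

By Doob's inequality, and by restarting when $|v|$ first reaches $1$, we have $\E\phi(\xi/\zeta)\lesssim\E v_\tau^2$. By \eqref{eq:v}, the derivative of $\int\E v_s^2d\nu_0$ is at most $e^\tau\int\E v_s^2d\nu_0$. The third bound follows.

Finally let $x\in S_0$. By Cauchy-Schwarz, the event where \eqref{eq:var} fails contributes $o(1)$ to $\E e^{\xi/\zeta}$. Stop $v(x)$ when it fails. The stopped martingale has predictable variation at most $Ce^{2\tau}\zeta^2$. Its jumps are bounded, and $\int|\delta_zv|^3dz=o(1)$. For fixed $r$, the exponential supermartingale gives $\E e^{rv^*}\le C\exp(r+Cr^2e^{2\tau}\zeta^2+o(1))$. On \eqref{eq:var} we have $\xi\le e^{-\tau}v^*+v^*\one_{\{v^*\ge M\}}$. The first bound follows by taking $M$ large, and then $\theta$ small.
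\end{proof}

\subsection{Proof of Theorem \ref{thm:holder}}\label{sec:prf-holder}

We may assume that $\Delta$ is small and, by continuity, that $K,K'<1$. Put $\mathcal V=\varrho|E|$ and let $B$ be large.

\medskip{\bf Smoothing.} Let $r,r'$ be independent and uniform in $[0,6/B]$. Obtain $Y$ from $X$ by deleting each point with probability $r$, and then adding each site with probability $1-e^{-\varrho r'}$. Replace $F$ by $\tilde F(X)=\E[F(Y)|X]$. This changes both expectations by $O(\mathcal V/B)$, and $|\nabla_x\tilde F|\le1$.

For fixed $X$, the function $(r,r')\mapsto\E\nabla_xF(Y)$ is monotone in each variable and takes values in $[-1,1]$. Its two partial derivatives dominate in modulus
\begin{align*}
e^{-1}\sum_{y\in X}\E|\nabla_x\nabla_yF(Y)|\qquad\text{and}\qquad e^{-1}\varrho\sum_{y\notin X}\E|\nabla_x\nabla_yF(Y)|.
\end{align*}
Averaging over $r,r'$, we see that $\Gamma_{xy}=|\nabla_x\nabla_y\tilde F|$ satisfies
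\begin{align}\label{eq:sum}
\sum_{y\in X}\Gamma_{xy}(X)\le B,\qquad\int_{X^c}\Gamma_{xy}(X)dy\le B.
\end{align}
Consider any kernel on the segment $[K,K']$, and let $G(x,y)=\E[J_X(x,y)\nabla_x\nabla_y\tilde F\,|\,A,\eps]$. Denote by $G_0$ its unconditional value. We will show that, for an absolute $\kappa>0$,
\begin{align}\label{eq:goal}
\iint|G_0|^{1+\kappa}\le C\mathcal VB^{1-9\kappa}.
\end{align}
The kernel $K-K'$ is bounded by $\Delta$, and its squared $L^2$ norm is at most $4\mathcal V$. By \eqref{eq:deriv} and H\"older's inequality, \eqref{eq:goal} gives
\begin{align*}
|\E_KF-\E_{K'}F|\le C\mathcal V\big(B^{-1}+\Delta+(\Delta^{1-\kappa}B^{1-9\kappa})^{1/(1+\kappa)}\big).
\end{align*}
The choice $B^{-1}=\Delta^{(1-\kappa)/(2-8\kappa)}$ then proves the theorem.

The constants below are chosen in this order: $\tau$ large, then $M,\theta,C_\tau$ from Proposition \ref{prop:weak}, then $\gamma$ small, and finally $\kappa$ small.

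\medskip{\bf The revealing schedule.} Put $q=e^{-\tau}/64$ and $n=\lfloor\log B/(10\tau)\rfloor$. We construct states indexed by $j=0,\dots,n$ and weights $W_j(x)\ge1$, starting from $\eps_0=W_0=1$, such that
\begin{align*}
R_j(x):=\frac{q^jW_j(x)}{\eps_j(x)\sqrt{\lambda_j(x)}}\ge1.
\end{align*}
At step $j$, let $S$ be the set of $\theta$-weak sites with $R_j\le8$, and put $W_{j+1}=W_j(1+\gamma\one_{S^c})$. Run the weak phase from $S$. Then halve all thresholds. Finally, as long as some site has $\eps\sqrt\lambda>q^{j+1}W_{j+1}$, halve the threshold of one such site.

Since $\lambda\le1/\min\eps$, induction shows that the thresholds stay above $(q/2)^{2j+2}$ during this step. So the procedure ends. With $m=(q/2)^{2n}$ and $\tau$ large, both $2^n/m$ and $q^{-n}/m$ are at most $B^{2/5}$. Note also that $|G(x,y)|\le2\sqrt{\lambda(x)\lambda(y)}\le2\sqrt{\lambda(x)/m}$.

We claim that, for $\gamma$ small,
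\begin{align}\label{eq:budget}
\E\big[W_n(x)\sqrt{\lambda_n(x)}\big]\le4.
\end{align}
Let $\ell=\lambda_{j+1}(x)/\lambda_j(x)$, and let $\ell^*$ be the supremum of $\lambda(x)/\lambda_j(x)$ during the step. Put $Q=\max(1,\ell^*/4\ell)^{1/2}$ and $\tilde R_j=R_j\vee4$. Distinguishing whether $x$ is affected by the final stage or not, we get
\begin{align*}
\tilde R_{j+1}\le Q\max(4,\tilde R_j/8).
\end{align*}
Condition on the state $j$ and let $D=\E(\sqrt\ell-1)^2$, so that $\E\sqrt\ell=1-D/2$. If $Q>1$, then $\ell\le1/2$ or $\ell^*\ge2$. Doob's inequality gives $\mathbf P(\ell^*\ge r)\le CD/r$ for $r\ge2$. So $\E[\sqrt\ell(Q^\beta-1)]\le C\beta D$ for $\beta\le1$. For a small absolute $\beta$, we obtain $\E[\sqrt\ell\,Q^\beta]\le1-D/4$.

If $x$ is not $\theta$-weak, then $D\ge\theta/C$. Indeed, by Jensen's inequality we may replace the step by a single halving of all thresholds, for which $\ell\le2$. Let $\iota=\int\rho_0(x,\cdot)^4d\nu_0$. The sum of $\rho_0(x,z)^2$ over the newly revealed points has variance at most $\iota/2$, and covariance $-\iota/2$ with $\ell$. Hence $\operatorname{Var}\ell\ge\iota/2$.

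If $R_j>8$, then $\tilde R_{j+1}\le Q\tilde R_j/2$. Thus every site outside $S$ gains a fixed factor, and $W_j\sqrt{\lambda_j}\tilde R_j^\beta$ is a supermartingale for small $\gamma$. This proves \eqref{eq:budget}.

\medskip{\bf The final state.} Define
\begin{align*}
\Psi_j=\E\iint W_j(x)|G_j(x,y)|^{1+\kappa}\lambda_j(x)^{-\kappa/2}dxdy.
\end{align*}
Fix $x$, and put $w=W_n(x)\sqrt{\lambda_n(x)}$ and $\Xi=\int J_X(y,y)\Gamma_{xy}dy$. By \eqref{eq:sum} and Cauchy-Schwarz,
\begin{align*}
\E\int W_n|G_n|dy\le\sqrt B\,\E\big[W_n\sqrt{J_X(x,x)\,\Xi}\big]\le\sqrt{B\,\E w\,\E[w\Xi]}.
\end{align*}
The variable $w$ does not depend on the points with labels below $m$. By the definition of $J_X(y,y)$, this gives $\E[w\Xi]=m^{-1}\E[w\sum_{y\in X}\one_{\{U_y\le m\}}\Gamma_{xy}]$. Given $X$, the last sum has mean at most $mB$ and variance at most $2mB$. Since $w\le2^n/\sqrt m$, we get $\E[w\Xi]\le4B+2^n\sqrt{2B}/m\le CB$. Therefore
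\begin{align}\label{eq:end}
\Psi_n\le C\mathcal VB^{1+\kappa}.
\end{align}

{\bf Growth during one step.} Fix $j$, the state $j$, and $y$. In the notation of the weak phase, let
\begin{align*}
g_s(x)=G_s(x,y)/\sqrt{\lambda_0(x)},\qquad g=|g_\tau|,\qquad\bar g=\E g\ge|g_0|,
\end{align*}
and define
\begin{align*}
I_0=\int R_j|g_0|^{1+\kappa}d\nu_0,\qquad I_1=\int R_j(1+\gamma\one_{S^c})\E g^{1+\kappa}d\nu_0.
\end{align*}
We claim that either $I_1\ge(1+300\tau\kappa)I_0$, or $I_0\le C'/m$ with $C'$ depending only on $\tau$. Suppose that the first alternative fails. Since $R_j\ge1$,
\begin{align}\label{eq:gap}
\gamma\int_{S^c}R_j\E g^{1+\kappa}d\nu_0+\int(\E g^{1+\kappa}-\bar g^{1+\kappa})d\nu_0\le300\tau\kappa I_0.
\end{align}
For $l>0$, let $S^l=\{x\in S:|g_0(x)|\ge l\}$, and run \eqref{eq:v} from $v_0=\operatorname{sign}(g_0)\one_{S^l}$. Apply \eqref{eq:back} with $H=\nabla_y\tilde F$. It shows that $\int v_sg_sd\nu_s$ has drift
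\begin{align*}
-\int_{S_s}(v_s-e^{s/2}a_s)g_s\,d\nu_s-\int_{S_s}e^{s/2}a_s(z)\frac{\J_s(z,y)}{\sqrt{\lambda_0(z)}}\,\delta_zZ\,\nu_s(dz).
\end{align*}
We have $\int\J(z,y)^2\eps(z)dz\le1/m$, and $Z$ is a martingale bounded by $1$. So the second term contributes at most $C'/\sqrt m$ in total. Since $|g_s|$ is a submartingale,
\begin{align}\label{eq:dual}
\int_{S^l}|g_0|d\nu_0\le\int\E[\xi g]d\nu_0+C'/\sqrt m.
\end{align}
Let $C(x)=C_1$ on $S$ and $C(x)=C_\tau$ elsewhere. Use Young's inequality
\begin{align*}
\xi g\le\zeta r\phi(\xi/\zeta)+\zeta g\log(1+g/r),\qquad r=\max(\bar g,l/C_\tau)/C(x),
\end{align*}
and integrate \eqref{eq:dual} against $\kappa l^{\kappa-1}dl$ over $l\le2/\sqrt m$. Take $\kappa$ so small that $C_\tau^\kappa\le2$. By Proposition \ref{prop:weak},
\begin{align*}
\int r\,\E\phi(\xi/\zeta)d\nu_0\le\int\bar g\one_{\{\bar g\ge l/C_\tau\}}d\nu_0+l\nu_0(S^l).
\end{align*}
The integral of this in $l$ is at most $3\int\bar g^{1+\kappa}d\nu_0$. For the other term, an integration by parts gives, with $C$ absolute,
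\begin{align*}
\int_0^\infty\kappa l^{\kappa-1}\log(1+g/r)dl\le2\int_{\bar g}^\infty\frac{l^{\kappa-1}C(x)g}{l+C(x)g}dl\le\frac2\kappa(g^\kappa-\bar g^\kappa)_++C(1+\log C(x))g^\kappa.
\end{align*}
Moreover $\E[g(g^\kappa-\bar g^\kappa)_+]\le\E g^{1+\kappa}-\bar g^{1+\kappa}+\kappa\bar g^{1+\kappa}$. Now use \eqref{eq:gap}, with $\kappa$ so small that $600\tau\kappa(1+\log C_\tau)\le\gamma$, and recall that $R_j\le8$ on $S$. We obtain
\begin{align*}
I_0/16\le\int_S|g_0|^{1+\kappa}d\nu_0\le C\zeta\tau I_0+C'/m.
\end{align*}
Here $C$ does not depend on $\tau$, and $\zeta=e^{-c_1\tau}$. The claim follows for $\tau$ large.

\medskip{\bf Conclusion.} We have $\Psi_j=q^{-j}\E\int I_0dy$. The function $|G|^{1+\kappa}\lambda^{-\kappa/2}$ is jointly convex, so its mean can only increase during the halvings. Also, $\lambda$ grows by a factor at most $e^\tau$ during the weak phase. Hence $\Psi_{j+1}\ge e^{-\kappa\tau/2}q^{-j}\E\int I_1dy$, and
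\begin{align*}
\Psi_{j+1}\ge(1+250\tau\kappa)\Psi_j-C\mathcal VB^{2/5}.
\end{align*}
With \eqref{eq:end}, this gives $\Psi_0\le C\mathcal V(B^{1-19\kappa}+nB^{2/5})$. Since $\lambda\le1$ initially, \eqref{eq:goal} follows.\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:prf-main}

We work on $E=(h\Z/L\Z)^d$, with $h=1$ in the lattice case and $h$ small in the continuous case. A {\it symbol} is an even function of the frequency, identified with a real convolution matrix on $E$. Traces, denoted by $\Tr$, and dimensions are divided by $L^d$. For a translation covariant random matrix $N$, we thus have $\E\Tr N=h^{-d}\E N(0,0)$. Put $\varrho_0=\Tr\one_\Omega$, which tends to $|\Omega|$. Each estimate below holds for $L$ large enough, with constants independent of $h$ and $L$. We fix $\delta=c_0/4$ and $a=\delta/200$.

For a symbol $0\le f\le1$ and $t>0$, let $\P_{f,t}$ be the DPP with kernel $f/(1+t)$. These processes are coupled by thinning, and $X_t$ increases as $t$ decreases. Put
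\begin{align*}
w_{f,t}=(1+t)/f-1\ge t.
\end{align*}
Let $W^f$ be the space of functions vanishing on $X$ with spectrum in $\{f>0\}$. The Papangelou kernel $J$ is the inverse of the quadratic form $w_{f,t}$ on $W^f$, and $(1+t)J$ is a martingale with mean $f$. For $f=\one_\Omega$ we write $W$ for this space. Then $tJ$ is the projection on $W$. When $w=w_{f,t}$ is finite everywhere, $\P_{f,t}(X)=\det w_{X^c}/\det(1+w)$ and $J=(w_{X^c})^{-1}$.

\subsubsection{Perturbations of the Fermi surface}

Take a smooth even probability measure on $\partial\Omega$, supported near $\pm u_0$. Let $\sigma_r$ be its image when each point moves by $r$ along the inner normal. By Littman's theorem \cite{Lit}, a smooth compactly supported density on a hypersurface with two non-zero principal curvatures has Fourier transform $O((1+|x|)^{-1})$. This stationary phase bound is uniform for small $r$. Differentiating in $r$ costs a factor $|x|$, so
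\begin{align}\label{eq:curv}
\|\hat\sigma_r-\hat\sigma_0\|_\infty\le C|r|.
\end{align}
This is our only use of the curvature. For small $T$ and $\eta$, define
\begin{align*}
b_T=\frac1T\int_0^T\sigma_rdr,\qquad o_\eta=\frac1C\int_{-C\eta}^0\sigma_rdr.
\end{align*}
The function $b_T\le C/T$ is supported in $\Omega$ and has integral $1$. The function $o_\eta\le1$ has integral $\eta$, and is supported outside $\Omega$ on a set of measure $O(\eta)$.

\begin{lemma}\label{lm:insens}
Let $s$ be small and $t\in[s^2,1]$. Let $f,f'$ be Riemann integrable symbols with values in $[0,1]$, supported in a fixed bounded set, with $\int f=\int f'$ and $\|\hat f-\hat f'\|_\infty\le Cs^{2-4\delta}$. If a symbol $w$ satisfies $w^{-1}\ge s^2h^d/4$ and $\Tr w^{-1}\le Cs^{-2}$, then
\begin{align}\label{eq:insens}
|\E_{f,t}\log\det w_{X^c}-\E_{f',t}\log\det w_{X^c}|\le s^{1+\delta}L^d.
\end{align}
Write $f^\flat=\max(f,s^2h^d)$. The relative entropy of $\P_{f,t}$ with respect to $\P_{f'^\flat,t}$ is at most $Cs^{1+\delta}L^d$.
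\end{lemma}

\begin{proof}
The function $\log\det w_{X^c}-|X|\log h^d$ is submodular, with increments $O(\log(1/s))$. The two means of $|X|$ differ by $o(L^d)$. Approximating $f-f'$ by smooth functions, we see that for large $L$ the entries of the two kernels differ by at most $Ch^ds^{2-4\delta}$. Theorem \ref{thm:holder} gives \eqref{eq:insens}, because $(2-4\delta)(1/2+c_0)>1+\delta$.

Comparing the matrices $w^{-1}$ and the normalisations gives $\P_{f^\flat,t}\ge e^{-2s^2L^d}\P_{f,t}$, and likewise for $f'$. Hence $\log(\P_{f^\flat,t}/\P_{f'^\flat,t})$ has mean at most $2s^2L^d$ under $\P_{f',t}$. By \eqref{eq:insens}, its mean under $\P_{f,t}$ is at most $Cs^{1+\delta}L^d$. The entropy bound follows.
\end{proof}

The next lemma says that different shells define almost the same quadratic form on $W$.

\begin{lemma}\label{lm:shell}
Let $t\in[s^2,1]$, $T,T'\in[s^{1-\delta/2},s^{1-2\delta}]$ and $\epsilon=s^{\delta/16}$. Under $\P_{\one_\Omega,t}$, there is a subspace of $W$, of mean codimension at most $C\epsilon s$, on which
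\begin{align*}
b_{T'}\ge(1-\epsilon)b_T-\epsilon t/s.
\end{align*}
\end{lemma}

\begin{proof}
Put $\eta=s^{1-\delta/8}$, $f_1=\one_\Omega-\eta b_T$ and $f_2=\one_\Omega-\eta b_{T'}$. Lemma \ref{lm:insens} applies by \eqref{eq:curv}. Let $w_i=w_{f_i^\flat,t}$ and $\bar w=(w_1+w_2)/2$. The relative entropy of $\P_{f_1,t}$ is at most $Cs^{1+\delta}L^d$ with respect to the laws given by $w_1$ and $w_2$. It is non-negative with respect to the law given by $\bar w$. Therefore
\begin{align*}
L^{-d}\,\E_{f_1,t}\log\frac{\det\bar w_{X^c}}{\sqrt{\det(w_1)_{X^c}\det(w_2)_{X^c}}}\le Cs^{1+\delta}+C\Tr(w_1-w_2)^2\le Cs^{1+\delta/4}.
\end{align*}
The logarithm is $\sum\log\frac{1+\mu}{2\sqrt\mu}$, summed over the eigenvalues $\mu$ of $w_2$ relative to $w_1$ on $\ell^2(X^c)$. So the form $w_2-(1-\epsilon/2)w_1$ on $\ell^2(X^c)$ has mean negative index at most $Cs^{1+\delta/4}\epsilon^{-2}\le C\epsilon s$.

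This index decreases when $X$ increases. DPPs with ordered commuting kernels are stochastically ordered \cite[Theorem 8.1]{Lyo}, so the bound also holds under $\P_{\one_\Omega,t}$. On $\Omega$ we have $w_1=t+(1+t)\eta b_T/(1-\eta b_T)$, and similarly for $w_2$, with $\eta b_T,\eta b_{T'}\le Cs^{3\delta/8}$. Restricting to $W$ concludes the proof.
\end{proof}

\subsubsection{The part of $W$ seen by the Fermi surface}

For a symbol $b\ge0$ and $\theta>0$, define
\begin{align*}
\mathcal D(J)=\sup\{\Tr Y(1-b/\theta):0\le Y\le J\}.
\end{align*}
This function is increasing and concave in $J$. So, for every $f$, the mean $\E_{f,t}\mathcal D((1+t)J)$ decreases when $t$ decreases. For $f=\one_\Omega$ it equals $\varrho_0-\mathcal B(t,b,\theta)$, where
\begin{align*}
\mathcal B(t,b,\theta)=\frac{1+t}t\,\E\Tr\min(b|_W/\theta,1)
\end{align*}
and $b|_W$ is the compression of $b$ to $W$. Thus $\mathcal B$ increases when $t$ or $\theta$ decreases.

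Fix a small $s_0$. Put $s_{j+1}=s_j^{1+a}$, write $b_j$ for $b_T$ with $T=s_j^{1-\delta}$, and let $B_j=\mathcal B(s_j,b_j,s_j^a)$. For $|i-j|\le5$, $t\in[s_j/2,s_j]$ and $\theta\le1$, Lemma \ref{lm:shell} gives
\begin{align*}
|\mathcal B(t,b_i,\theta)-\mathcal B(t,b_j,\theta)|\le Cs_j^{\delta/16}/\theta,\qquad\mathcal B(t,b_i+b_j,\theta)\le\mathcal B(t,b_j,\theta/3)+Cs_j^{\delta/16}/\theta.
\end{align*}
Let $k$ be an integer with $(1+a)^k\ge6$. Combining these bounds with monotonicity, we get for $t\in[s_j/2,s_j]$
\begin{align}
\label{eq:B1}B_{j+1}&\ge B_j-Cs_j^a,\\
\label{eq:B2}\mathcal B(s_{j-5},b_j,s_j^a)&\ge B_{j-5}-Cs_j^a,\\
\label{eq:B3}\mathcal B(t,b_{j-1}+b_j,s_j^{5a})&\le B_{j+k}+Cs_j^a.
\end{align}

\begin{lemma}\label{lm:pos}
There are $j_0$ and $c>0$ such that $B_j\ge c$ for all $j\ge j_0$.
\end{lemma}

\begin{proof}
Let $\mu_0=1/2$ and $\mu_{j+1}=\mu_j/(C\log(1/s_j))$. If $s_0$ is small, then $\mu_j\ge s_j^{a/2}$ for all $j$. Put $g_j(\theta)=\theta\mathcal B(\theta s_j,b_j,\theta)\le\varrho_0\theta$. We show by induction that $g_j(\theta_j)\ge\mu_j$ for some $\theta_j\le1/s_0$. For $j=0$, take $\theta_0=1/s_0\ge b_0$, so that $g_0(\theta_0)=\Tr b_0$.

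Let $N(\theta)$ be the mean number per unit volume of eigenvalues of $b_j|_W$ above $\theta/2$, at $t=\theta s_j$. By monotonicity in $t$, we have $g_j(\theta/2)\ge g_j(\theta)-N(\theta)/s_j$. Halve $\theta_j$ repeatedly until $\varrho_0\theta<\mu_j/2$. This takes $O(\log(1/s_j))$ steps. So some $\theta\in[\mu_j/(2\varrho_0),\theta_j]$ has $N(\theta)\ge8\mu_{j+1}s_j$. By Lemma \ref{lm:shell}, at the same time $t$, the form $b_{j+1}|_W$ has on average at least $N(\theta)/2$ eigenvalues above $\theta/4$. Hence
\begin{align*}
g_{j+1}(\theta)\ge\theta\mathcal B(\theta s_j,b_{j+1},\theta)\ge\mu_{j+1},
\end{align*}
which completes the induction.

Since $\theta_j\ge\mu_j/\varrho_0\ge s_j^a$, monotonicity gives $\mathcal B(s_{j+1},b_j,s_j^a)\ge s_0\mu_j$. Therefore $B_{j+1}\ge s_0s_j^{a/2}-Cs_j^a$. Use this at one large $j$, and then apply \eqref{eq:B1}.
\end{proof}

\subsubsection{Convergence of the conditional intensity}

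Fix a large $j$, write $s=s_j$, and put
\begin{align*}
r=s^{1-a},\qquad\eta=s^{1-3a},\qquad f=f_j=\one_\Omega-\eta b_j+o_\eta.
\end{align*}
By \eqref{eq:curv}, Lemma \ref{lm:insens} applies to $\one_\Omega$ and $f$. Unless stated otherwise, $X_t$ has law $\P_{\one_\Omega,t}$ and $J_t$ is its Papangelou kernel. Define
\begin{align*}
J'_t=\big((w_{f^\flat,t})_{X_t^c}\big)^{-1},\qquad Y_t=\big((w_{f^\flat,r})_{X_t^c}\big)^{-1}.
\end{align*}
The symbol in $Y_t$ does not depend on $t$. So $Y_t$ decreases pathwise as $t$ decreases.

Let $\lambda=(1+t)J_t(x,x)$ and $\lambda'=(1+t)J'_t(x,x)$. These are the revealing intensities of the two models, for the threshold $t/(1+t)$. Given the revealed set, the labels have the same law in both models. So, as the threshold is lowered, the relative entropy of $\P_{\one_\Omega,t}$ with respect to $\P_{f^\flat,t}$ increases at rate
\begin{align*}
\E\sum_x\big(\lambda\log(\lambda/\lambda')-\lambda+\lambda'\big)\ge\E\sum_x(\sqrt\lambda-\sqrt{\lambda'})^2.
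\end{align*}
By Lemma \ref{lm:insens} and Markov's inequality, we can choose times $t_i\in[s_i/2,s_i]$ such that, for each $j$,
\begin{align}\label{eq:close}
h^{-d}\E|J_t(0,0)-J'_t(0,0)|\le Cs^a\qquad\text{for }t\in\{t_j,t_{j+1}\}.
\end{align}
At time $t_i$, let $D_i$ be the spectral projection of $(b_{i-1}+b_i)|_W$ on $[0,s_i^{5a}]$, and put
\begin{align*}
\beta_i=h^{-d}(J_{t_i}-D_i/t_i)(0,0).
\end{align*}
Then $0\le\beta_i\le h^{-d}J_{t_i}(0,0)\le C/s_i$. By \eqref{eq:B3}, $\E\beta_i\le B_{i+k}+Cs_i^a$.

\begin{lemma}\label{lm:sand}
The variable $y_j=h^{-d}Y_{t_{j+1}}(0,0)$ satisfies
\begin{align*}
\E(y_j-\beta_i)_+\le Cs^a\quad\text{for }i\in\{j,j+1\},\qquad\E y_j\ge B_{j-5}-Cs^a.
\end{align*}
\end{lemma}

\begin{proof}
Let $t=t_i$. On the range of $D_i$, the form $w_{f^\flat,t}$ is at most $t+3\eta s^{5a}\le t(1+6s^a)$. Hence
\begin{align*}
J'':=J'_t-(1-6s^a)D_i/t\ge0.
\end{align*}
Since $w_{f^\flat,r}\ge w_{f^\flat,t}+r/2$, we have $Y_t\le\psi(J'_t)$ with $\psi(x)=x/(1+rx/2)$. This function is operator monotone and bounded by $2/r$. By interlacing, $\psi(J'_t)-\psi(J'')$ is a non-negative matrix with trace at most $2\Tr D_i/r$. The mean of this trace is $O(t/r)=O(s^a)$. Finally, $\psi(J'')\le J''$ and $Y_{t_{j+1}}\le Y_t$. With \eqref{eq:close}, this proves the first bound.

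For the second, let $t=t_{j+1}$ and $w=w_{f^\flat,r}$. By concavity,
\begin{align*}
\Tr(w_{X^c})^{-1}\ge\frac1{rL^d}\log\frac{\det(w+r)_{X^c}}{\det w_{X^c}}\ge\Tr\big((w+r)_{X^c}\big)^{-1}.
\end{align*}
By \eqref{eq:insens}, we may compute the mean of the middle term under $\P_{f,t}$, at a cost $O(s^\delta)$. Let $J$ be the Papangelou kernel of that law. Since $w+r\le(1+r)(w_{f,t}+2r)$, we get
\begin{align*}
\E y_j\ge\varrho_0-\E_{f,t}\Tr Y'-Cs^a,\qquad Y'=J-J(1+2rJ)^{-1}.
\end{align*}
We have $0\le Y'\le J$ and $Y'\le2rJ^2$. Also $Jb_jJ\le J/\eta$, because $w_{f,t}\ge\eta b_j$. Take $b=b_j$ and $\theta=s^a$ in $\mathcal D$. Then
\begin{align*}
\Tr Y'\le\mathcal D(J)+\Tr(Y'b_j)/\theta\le\mathcal D((1+t)J)+2s^a\Tr J.
\end{align*}
The mean of $\mathcal D((1+t)J)$ is at most its value at the earlier time $t'=s_{j-5}$. Since $J\le1/t'$ at that time, this value is at most
\begin{align}\label{eq:dark}
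\frac{1+t'}{t'}\,\E_{f,t'}\Tr(1-b_j|_{W^f}/\theta)_+.
\end{align}
Both $\P_{f,t'}$ and $\P_{\one_\Omega,t'}$ dominate the process with symbol $\one_\Omega-\eta b_j$ at time $t'$. Couple them through it. Then $W^f\cap W$ has mean codimension $O(\eta)$ in $W^f$. By interlacing, \eqref{eq:dark} is at most $\varrho_0-\mathcal B(t',b_j,s^a)+C\eta/t'$. As $\eta/t'\le s^a$, we conclude with \eqref{eq:B2}.
\end{proof}

\subsubsection{Conclusion}

Lemma \ref{lm:sand}, the bound on $\E\beta_i$ and \eqref{eq:B1} give
\begin{align}\label{eq:cauchy}
\E\beta_j\ge B_{j-5}-Cs_j^a,\qquad\E|\beta_{j+1}-\beta_j|\le2(B_{j+k+1}-B_{j-5})+Cs_j^a.
\end{align}
Take a sequence of tori, with $h\to0$ in the continuous case. Let $L$ grow so fast that the estimates for each fixed $j$ eventually hold. Along a subsequence, every $B_j$ converges. By \eqref{eq:B1} and Lemma \ref{lm:pos}, these limits converge to some $B>0$ as $j\to\infty$.

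The second bound in \eqref{eq:cauchy} telescopes. So there is $j_1$ such that, for each $j\ge j_1$ and all large enough tori,
\begin{align*}
\E\beta_{j_1}\ge B/2,\qquad\E|\beta_j-\beta_{j_1}|\le B/4.
\end{align*}
Since $\beta_{j_1}\le C/s_{j_1}$, it follows that
\begin{align*}
\E\sqrt{h^{-d}J_{t_j}(0,0)}\ge\sqrt{s_{j_1}/C}\;\E\min(\beta_j,\beta_{j_1})\ge c>0,
\end{align*}
with $c$ independent of $j$. Up to the factor $\sqrt{(1+t_j)/\varrho_0}$, the left side is the affinity between $\P_{\one_\Omega,t_j}$ and its reduced Palm measure at $0$.

Now let $j\to\infty$ slowly along the sequence of tori. The kernels of these two processes, divided by $h^d$, converge locally uniformly to those of $\P_\Omega$ and $\P_\Omega^0$. So the processes converge weakly. By upper semicontinuity, $\Aff(\P_\Omega,\P_\Omega^0)>0$.

Finally, suppose that $\#X\cap A=\Phi(X\cap A^c)$ holds $\P_\Omega$-a.s. for some measurable $\Phi$. By Campbell's formula, for almost every $x\in A$ we have $\#X\cap A=\Phi(X\cap A^c)-1$, $\P_\Omega^x$-a.s. Then $\P_\Omega^x$ and $\P_\Omega$ are mutually singular. By stationarity, this contradicts $\Aff(\P_\Omega,\P_\Omega^0)>0$.\qed

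\end{document}
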